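\documentclass{amsart}

\usepackage{amssymb}
\usepackage[mathcal]{eucal}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\hT}{\widehat{\mathcal T}}
\newcommand{\hK}{\widehat{\mathcal K}}
\newcommand{\hZ}{\widehat{\mathcal Z}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Rigidity for quantum Teichm\"uller space and Kashaev algebra]
{Rigidity of the homomorphism from quantum Teichm\"uller space to Kashaev algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guo and Liu attached to a punctured surface a Kashaev algebra with two extra
parameters $a,b$, and mapped the quantum Teichm\"uller space into it when
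$(a,b)=(q^{-2},q^3)$. For all nonzero $q,a,b$, we find every mapping class group
equivariant homomorphism between these division algebras, and we classify the
Kashaev algebras up to equivariant isomorphism. In both answers $a$ and $b$ enter
only through $qa^4b^3$. The Euler characteristic is assumed to be at most $-3$;
the first classification fails on each of the four remaining surfaces.
\end{abstract}

\maketitle

\section{Introduction}

The Teichm\"uller space of a punctured surface has two standard quantizations,
one due to Chekhov and Fock \cite{FC} and one to Kashaev \cite{Kas1}. Each yields
a division algebra with an action of the mapping class group. Guo and Liu
\cite{GL} related the two by an explicit homomorphism. The purpose of this paper
is to find all the homomorphisms that respect the group actions.

\subsection{Quantum Teichm\"uller space}

Let $S$ be a connected oriented surface of genus $g$ with $p\geq1$ punctures, and
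suppose that $m=2g-2+p$ is positive. Let $q\in\C^*$. The Chekhov-Fock algebra
$\mathcal T^q_\lambda$ of an ideal triangulation $\lambda$ has one invertible
generator for each edge. The Weyl ordered product $H$ of all the generators is
central, and it is preserved by the coordinate changes \cite{Liu}.

For $h\in\C^*$, let $\hT^q_\lambda(h)$ be the fraction division algebra of
$\mathcal T^q_\lambda/(H-h)$. (The relation has to be imposed before taking
fractions, since a division algebra has no proper quotient.) The coordinate
changes identify these algebras with a single algebra $\hT^q_S(h)$.

\subsection{Generalized Kashaev algebra}

Number the triangles of $\lambda$ and mark a corner of each. Kashaev's algebra has
invertible generators $Y_\mu,Z_\mu$ for each triangle $\mu$. They satisfy
$Z_\mu Y_\mu=q^2Y_\mu Z_\mu$, and generators of different triangles commute. For
$a,b\in\C^*$, Guo and Liu assign to the rotation of a mark the coordinate change
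\begin{equation}\label{eq:rot}
Y'_\mu\mapsto aY_\mu^{-1}Z_\mu,\qquad Z'_\mu\mapsto Y_\mu^{-1}.
\end{equation}
To the exchange of a diagonal opposite the marks of $\mu$ and $\nu$ they assign
\begin{equation}\label{eq:exch}
Y'_\mu\mapsto(bY_\mu Y_\nu+Z_\mu Z_\nu)^{-1}Z_\nu,\qquad
Z'_\mu\mapsto b(bY_\mu Y_\nu+Z_\mu Z_\nu)^{-1}Y_\mu,
\end{equation}
together with the same formulas with $\mu$ and $\nu$ interchanged. They prove that
these maps are consistent, so that the fraction division algebras are identified
with a single algebra $\hK^q_S(a,b)$. Kashaev's own choice is $(a,b)=(q^{-1},q)$.

\subsection{Homomorphisms between the two algebras}

The main result of \cite{GL} is that a certain monomial map commutes with the
coordinate changes exactly when $(a,b)=(q^{-2},q^3)$. In that case it gives a
homomorphism $\hT^q_S(q^{2m})\to\hK^q_S(q^{-2},q^3)$. This is a statement about
one formula. It does not say whether other homomorphisms exist, for these or other
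parameters.

Mapping classes act on both algebras by transporting triangulations. We call a
unital $\C$-algebra homomorphism \emph{equivariant} if it commutes with the
mapping classes that fix each puncture. Any map defined from the combinatorics of
triangulations and compatible with the coordinate changes is equivariant. Put
$$\kappa=\kappa(a,b)=qa^4b^3 .$$
We construct an equivariant embedding $F:\hT^q_S(\kappa^m)\to\hK^q_S(a,b)$ and an
equivariant isomorphism $W:\hT^q_S(h^{-1})\to\hT^q_S(h)$. For $m\geq3$ and all
$q,a,b,h\in\C^*$ we then prove the following.

\begin{enumerate}
\item[(A)] \emph{An equivariant homomorphism $\hT^q_S(h)\to\hK^q_S(a,b)$ exists if
and only if $h=\kappa^{\pm m}$. The only ones are $F$, when $h=\kappa^m$, and
$F\circ W$, when $h=\kappa^{-m}$.}
\item[(B)] \emph{The algebras $\hK^q_S(a,b)$ and $\hK^q_S(a',b')$ are equivariantly
isomorphic if and only if $\kappa(a',b')=\kappa(a,b)^{\pm1}$.}
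\end{enumerate}

These are Theorems \ref{thm:A} and \ref{thm:B}. The homomorphisms are not assumed
to be monomial, Laurent or local, and $q$ may be any root of unity, including $1$.
Statement (A) is false for each of the four surfaces with $m\leq2$. By (B),
Kashaev's algebra ($\kappa=1$) and the one singled out in \cite{GL} ($\kappa=q^2$)
are equivariantly isomorphic only when $q^2=1$.

The map $F$ is a rescaling of the formula of \cite{GL}, and the work lies in the
converse. The trace of a curve is a coefficient of a linear recurrence satisfied
by the Dehn twist along it. A valuation preserved by the twist shows that very few
such recurrences have solutions in the Kashaev algebra. This determines an
equivariant homomorphism on traces, and the traces and peripheral eigenvalues
generate the whole division algebra.

\subsection{Earlier work}

The role of $H_1(S)$ in Kashaev's theory goes back to \cite{Kas1}; see also
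Teschner \cite{Te}. For $\kappa=1$ and roots of unity, the embedding $F$ is used
by Ishibashi \cite{Is} and by Garoufalidis and Yu \cite{GY}. Section
\ref{sec:sides} adapts the description without marks given in \cite{GY} to
arbitrary $\kappa$; compare the triangle algebras of \cite{BBL}. The link between
a Dehn twist and the trace of its curve was studied by Kashaev \cite{Kas2}.

The map $W$ comes from the Weyl group action at the punctures, for which see
Goncharov and Shen \cite{GS}. Our construction also covers $p=1$. It rests on
Proposition \ref{prop:gen}, which is close to the results on canonical bases in
\cite{FG,AK,MQ} and has a commutative counterpart in \cite{KQ}. In the commutative
setting, regular automorphisms of character varieties are studied by March\'e and
Simon \cite{MS} and by Kim \cite{Ki}. The use of measured laminations as
valuations in a rigidity proof follows \cite{MS}.

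\subsection{Open questions}

We do not classify the equivariant homomorphisms when $m\leq2$. It would also be
interesting to know whether equivariance under a subgroup of finite index is
enough for (A). The unitary representations of the two theories are not considered
here.

\section{Kashaev algebra without decorations}\label{sec:sides}

\subsection{Generators attached to sides}

Let $\lambda$ be an ideal triangulation, possibly with self-folded triangles. Its
$2m$ triangles have $6m$ sides. Set $\la s',s\ra=-\la s,s'\ra=1$ when the side
$s'$ follows $s$ counterclockwise in a triangle, and let sides of different
triangles be orthogonal. Let $\Lambda^+$ be the abelian group generated by the
sides and an element $\theta$, with the relations that the three sides of each
triangle add up to $\theta$. Then $\theta$ lies in the radical of the form, and
$\Lambda=\Lambda^+/\Z\theta$ is unimodular of rank $4m$. We identify an edge $e$
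with the sum of its two sides.

For $t\in\C^*$, let $\mathcal K_\lambda[t]$ be the algebra spanned by symbols
$X^u$, $u\in\Lambda^+$, with
$$X^uX^w=q^{\la u,w\ra}X^{u+w},\qquad X^\theta=t .$$
It is a quantum torus with lattice $\Lambda$. For $w\in\Lambda^+$, define an
automorphism $\psi_w$ of its fraction algebra by
$$
\psi_w(X^u)=
\begin{cases}
\prod_{k=1}^{n}(1+q^{2k-1}X^w)\,X^u&\text{if } n=\la u,w\ra\geq0,\\[2pt]
\prod_{k=1}^{-n}(1+q^{1-2k}X^w)^{-1}X^u&\text{if } n=\la u,w\ra<0.
\end{cases}
$$
Formally, $\psi_w$ is conjugation by $E(X^w)=\prod_{k\geq1}(1+q^{2k-1}X^w)$.

Write $\mu_0,\mu_1,\mu_2$ for the sides of a triangle $\mu$ in counterclockwise
order. Suppose $\lambda'$ is obtained by exchanging the diagonal $e=\mu_0+\nu_0$.
The four outer sides of the quadrilateral belong to both triangulations. Let $M$
be the isometry from the lattice of $\lambda'$ to that of $\lambda$ which adds $e$
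to $\mu_2$ and to $\nu_2$, and which fixes $\mu_1$, $\nu_1$, $\theta$ and the
sides of all other triangles. It sends the new diagonal to $-e$.

\begin{lemma}\label{lem:sides}
Choose $c$ with $c^2=bq^{-3}$ and put $t=q^5a^2c^3$, so that $t^2=\kappa$. With
$\mu_0$ opposite the mark, the formulas
$$X^{\mu_0}=cY_\mu Z_\mu^{-1},\qquad X^{\mu_1}=aq^2cZ_\mu,\qquad
X^{\mu_2}=aq^2cY_\mu^{-1}$$
identify $\mathcal K_\lambda[t]$ with Kashaev's algebra. Reindexings and mark
rotations become the identity, and a diagonal exchange becomes $\psi_e\circ M$.
\end{lemma}

\begin{proof}
The commutation relations are immediate, and
$X^\theta=qX^{\mu_0}X^{\mu_1}X^{\mu_2}=t$. After a rotation, the side numbered $s$
is the old side $\mu_{s+1}$, and \eqref{eq:rot} sends the three new generators to
$$caY_\mu^{-1}Z_\mu Y_\mu=X^{\mu_1},\qquad aq^2cY_\mu^{-1}=X^{\mu_2},\qquad
q^2cZ_\mu^{-1}Y_\mu=X^{\mu_0}.$$
For an exchange we have $X^e=bq^{-3}Y_\mu Y_\nu Z_\mu^{-1}Z_\nu^{-1}$, so that
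\eqref{eq:exch} reads
$$(Y'_\mu)^{-1}\mapsto(1+qX^e)Z_\mu,\qquad
Z'_\mu\mapsto(1+qX^{-e})^{-1}Y_\nu^{-1}.$$
The sides numbered $2$ and $1$ in the new triangle $\mu$ are the old sides $\mu_1$
and $\nu_2$. Thus the exchange agrees with $\psi_e\circ M$ on these two sides, and
by symmetry on all four outer sides. These generate the algebra of the two
triangles.
\end{proof}

\subsection{The homomorphism}

\begin{prop}\label{prop:F}
Sending the Chekhov-Fock generator of each edge $e$ to $X^e$ defines an
equivariant embedding $F:\hT^q_S(\kappa^m)\to\hK^q_S(a,b)$.
\end{prop}

\begin{proof}
On the group $\Z^\lambda$ generated by the edges, $\la\ ,\ \ra$ is the form
defining $\mathcal T^q_\lambda$. The restriction of $\psi_e\circ M$ is the
Chekhov-Fock coordinate change, in each of the eight cases of
\cite[Proposition 5]{Liu}. The sum of all edges is $2m\theta$, so $H$ is sent to
$t^{2m}=\kappa^m$.

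Suppose that a combination of edges with coefficients in some field vanishes in
$\Lambda$ tensored with that field. Then the coefficients agree on the three sides
of each triangle, and so they are all equal. It follows that $\Z^\lambda$ modulo
the sum of all edges embeds in $\Lambda$ as a direct summand, which we call
$\Lambda_T$. Hence the map is injective on $\mathcal T^q_\lambda/(H-\kappa^m)$ and
extends to fractions.
\end{proof}

We regard $F$ as an inclusion. Every $h$ is of the form $\kappa^m$, so computations
in Kashaev algebras apply to every $\hT^q_S(h)$.

\medskip
\noindent\textbf{Remark.} The algebra $\hK^q_S(a,b)$ involves only $q^2$, and
replacing $q$ by $-q$ multiplies the generator of each side by $\sqrt{-1}$. This
gives an isomorphism
\begin{equation}\label{eq:minus}
\hT^{q}_S(h)\cong\hT^{-q}_S((-1)^mh).
\end{equation}
In every triangulation, it changes the sign of $X^e$ for each edge $e$ between two
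different triangles.

\subsection{Homology}

By a \emph{curve} we mean a noncontractible simple closed curve. An oriented curve
$\gamma$ in minimal position is cut by $\lambda$ into arcs. Each arc enters a
triangle through a side $s$ and leaves through another side $s'$. Summing over the
arcs, put
$$\xi(\gamma)=\tfrac12\sum(s+s'),\qquad
\eta(\gamma)=\tfrac12\sum\la s,s'\ra(s+s').$$
Then $\xi(\gamma)=\frac12\sum_e i(\gamma,e)\,e$ and
$\xi(\gamma)+\eta(\gamma)\in\Lambda^+$. For the curve $c_j$ around the $j$-th
puncture, $\eta(c_j)=\pm\xi(c_j)$.

\begin{lemma}\label{lem:hom}\
\begin{enumerate}
\item The map $[\gamma]\mapsto2\eta(\gamma)$ is an isomorphism from $H_1(S;\Z)$
onto $\Lambda_T^\perp\subset\Lambda$. Up to a global sign,
$2\la\eta(\gamma),\eta(\gamma')\ra$ is the algebraic intersection number.
\item For a diagonal exchange, $M$ takes $\eta(\gamma)$ to $\eta(\gamma)$.
\item The oriented boundary of a pair of pants satisfies
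$\eta(d_1)+\eta(d_2)+\eta(d_3)=\pm2\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is due to Kashaev \cite{Kas1}; see \cite[Section 3.4]{GY}. Indeed, the
numbers $\la u,s\ra$ identify $\Lambda$ with the integer weights on sides that add
up to zero in each triangle. Under this identification $\Lambda_T^\perp$ consists
of the cycles of the dual graph, and $2\eta(\gamma)$ is the cycle followed by
$\gamma$.

(2) Consider strands crossing the quadrilateral from $\mu_2$ to $\mu_1$, from
$\mu_1$ to $\nu_2$, from $\mu_1$ to $\nu_1$ and from $\mu_2$ to $\nu_2$. They
contribute
$$\mu_1+\mu_2,\qquad\mu_1+\nu_2+e,\qquad\nu_2-\mu_2,\qquad\mu_1-\nu_1$$
to $2\eta$, whether we compute in $\lambda$, or in $\lambda'$ and then apply $M$.
The other strands are obtained by reversal or by interchanging $\mu$ and $\nu$.

(3) The boundary arcs at a corner alternate in direction. A triangle therefore
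contributes $\pm\theta$, with a fixed sign, if its central region lies in the pair
of pants, and it contributes $0$ otherwise. These central regions are the vertices
of a trivalent spine of the pair of pants, so there are two of them.
\end{proof}

From now on we fix $q^{1/4}$ and $t^{1/2}$, and we allow exponents in
$\frac12\Lambda^+$. We write
$$P_j^{1/2}=X^{\xi(c_j)},\qquad G_\gamma=X^{\eta(\gamma)},\qquad
\Bbbk=\C(P_1,\dots,P_p).$$
Then $\prod_jP_j^{1/2}=H$, the field $\Bbbk$ is central in $\hT^q_S(h)$, and
$G_\gamma$ commutes with every monomial in the edges.

\section{Quantum traces}\label{sec:traces}

In the rest of the paper $m\geq3$, unless stated otherwise.

\subsection{Curves and laminations}

A curve is \emph{essential} if it is not one of the $c_j$. Borrowing a term from
\cite{MQ}, we call an essential curve \emph{annular} if its class in $H_1(S;\Z)$
is nonzero. This means that it is nonseparating or has punctures on both sides.
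Annular curves span $H_1(S;\mathbb Q)$. A \emph{multicurve} is a possibly empty
union of disjoint essential curves.

Adjoining the $X^{\xi(\gamma)}$ to $\mathcal T^q_\lambda$ gives the balanced
Chekhov-Fock algebra. It is graded by $H_1(S;\Z/2)$, and its part of degree zero
is $\mathcal T^q_\lambda$. Setting $H=h$ and taking fractions gives a graded
division algebra $\hZ^q_S(h)$, whose part of degree zero is $\hT^q_S(h)$.

Bonahon and Wong \cite{BW1} associate to a curve $\gamma$ its quantum trace, an
element of degree $[\gamma]$ of the balanced algebra. We denote it by the same
letter $\gamma$. Let $C_n$ be the polynomial with $C_n(y+y^{-1})=y^n+y^{-n}$. We
use the following known properties.

\begin{enumerate}
\item[(T1)] Traces are compatible with mapping classes and with the coordinate
changes $\psi_e\circ M$. Traces of disjoint curves commute, and
$c_j=P_j^{1/2}+P_j^{-1/2}$. See \cite{BW1,Hi}.
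\item[(T2)] The coefficients of $\gamma$ are Laurent polynomials in $q^{1/4}$, and
$q^{1/4}=1$ gives the classical trace. All exponents lie coordinatewise between
$-\xi(\gamma)$ and $\xi(\gamma)$, and both extremes occur. See \cite{BW1}.
\item[(T3)] Let $Q\subset S$ be a four-holed sphere bounded by curves
$d_1,\dots,d_4$. Let $\alpha,\beta\subset Q$ meet twice and cut off $d_1,d_3$ and
$d_2,d_3$ respectively. Their two connected resolutions $\gamma,\gamma'$ cut off
$d_1,d_2$ and differ by a Dehn twist along $\beta$. When they are suitably ordered,
the Kauffman relations give
\begin{equation}\label{eq:skein}
\alpha\beta=q\gamma+q^{-1}\gamma'+d_1d_2+d_3d_4 .
\end{equation}
\item[(T4)] Let $q^2$ have finite order $N$. The homomorphism $X^u\mapsto X^{Nu}$,
from the balanced algebra with parameter $(q^{1/4})^{N^2}$ to the one with
parameter $q^{1/4}$, sends $\gamma$ to $C_N(\gamma)$. See \cite[Theorem 21]{BW2}.
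\end{enumerate}

A \emph{lamination} is the product of a multicurve and a Laurent monomial in the
$P_j^{1/2}$. It is \emph{even} if it has degree zero.

\begin{lemma}\label{lem:top}
In the situation of \textup{(T3)} the following hold.
\begin{enumerate}
\item The essential components of $d_1\cup d_2$ and those of $d_3\cup d_4$ form
different multicurves.
\item Given an annular curve $\alpha$, one can choose $Q$ and $\beta$ with $\beta$
annular.
\item Given an essential curve $\beta$ that is not annular, one can choose $Q$ so
that $d_2,d_3$ are nonseparating and $d_1,d_4$ are annular or peripheral. Then
$\alpha,\gamma,\gamma'$ are nonseparating.
\item Every pair of pants in $S$ bounded by curves is, for some choice of the
data, the one bounded by $\gamma,d_1,d_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) failed, the complement of $Q$ would consist of annuli and once-punctured
discs, and then $m=2$.

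For (2), take any $Q$ around $\alpha$. If $[\beta]=[\gamma]=0$, then
$[\alpha]=\pm2[d_2]$. But the class of an annular curve is primitive. So one of
$\beta,\gamma$ will do.

In (3), one side of $\beta$ has positive genus and no puncture. On that side,
thicken $\beta$ together with a nonseparating arc. On the other side use an arc
that is nonseparating or that separates two punctures. Some closed curve in the
first side has algebraic intersection $\pm1$ with $d_2$ and $d_3$, and hence with
$\alpha,\gamma,\gamma'$.

For (4), add an adjacent pair of pants from a pants decomposition.
\end{proof}

An annular curve $\gamma$ can be joined to a puncture from each side. It is
therefore the core of an annulus made of two triangles $\mu,\nu$ of some
triangulation, glued along $e_1=\mu_0+\nu_0$ and $e_2=\mu_1+\nu_1$. We call such a
triangulation \emph{adapted} to $\gamma$. We have $\la e_2,e_1\ra=2$ and, for one
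orientation of $\gamma$,
$$\xi=\xi(\gamma)=\tfrac12(e_1+e_2),\qquad
\eta=\eta(\gamma)=\tfrac12(\nu_0+\nu_1-\mu_0-\mu_1).$$
Put $X_i=X^{e_i}$ and $\ell=X^\xi$. The state sum of \cite{BW1} gives
\begin{equation}\label{eq:ann}
\begin{split}
\gamma&=\ell+\ell^{-1}+X^{(e_2-e_1)/2},\\
\gamma^2-2&=\ell^2+\ell^{-2}+X^{e_2-e_1}+(q+q^{-1})(X_2+X_1^{-1}).
\end{split}
\end{equation}
In particular $\gamma^2$ does not depend on the choice of $q^{1/4}$, and it is
preserved by \eqref{eq:minus}.

\subsection{Valuations}\label{sec:val}

Let $x$ be a real linear form on the lattice of a quantum torus. For a nonzero
Laurent polynomial $f$, let $v_x(f)$ be the maximum of $x$ on the exponents of
$f$, and let $\ini_xf$ be the sum of the terms attaining it. Both extend to
fractions, $v_x$ additively and $\ini_x$ multiplicatively. If elements with the
same $v_x$ add up to zero, so do their initial forms. The function
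$x\mapsto v_x(f)$ is continuous, and $v_y(f)=v_y(\ini_xf)$ for $y$ near $x$.

We also need a standard fact. Suppose that $f$ is fixed by the automorphisms
$X^u\mapsto\zeta^{r(u)}X^u$, for all $\zeta\in\C^*$ and all $r$ in some set of
integral linear forms. Then $f$ is a quotient of Laurent polynomials with
exponents in the common kernel of these forms. Indeed, the right ideal of
denominators of $f$ is stable under the automorphisms, so it contains a nonzero
homogeneous element.

Shear coordinates identify the space $\ML$ of compactly supported measured
laminations with the linear forms on $\mathbb R^\lambda$ that vanish on all
$\xi(c_j)$ \cite{FG,FG2}. For $x\in\ML$, the valuation $v_x$ of $\hZ^q_S(h)$ does
not depend on $\lambda$. In fact $v_x\circ\psi_e\circ M=v_{x'}$, where
$x\mapsto x'$ is the tropical coordinate change. This is clear for linear forms
with $x(e)\ne0$, and it follows for the others by continuity. In an adapted
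triangulation, the measured lamination $\gamma$ is the form $\la\xi,\cdot\,\ra$.

For $q^{1/4}=h=1$, traces have positive coefficients, and the tropical trace
formula of \cite{FG,FG2} reads
\begin{equation}\label{eq:int}
v_x(\gamma)=\tfrac12\,i(x,\gamma).
\end{equation}
We use three facts of Thurston's theory \cite{FLP}. The multiples of the curves of
any one topological type are dense in $\ML$. So are the attracting laminations of
pseudo-Anosov classes. Finally, a multicurve is determined by its intersection
numbers with a suitable finite set of curves.

\begin{lemma}\label{lem:indep}
The multicurves are linearly independent in $\hZ^q_S(h)$ over the field generated
by the $P_j^{1/2}$.
\end{lemma}

\begin{proof}
For annular $\gamma$, \eqref{eq:ann} shows that $v_x(\gamma)$ does not depend on
$q$ or $h$. So \eqref{eq:int} always holds for these curves. Let $\beta$ be
essential and not annular, with $i(x,\beta)>0$, and choose $Q$ as in Lemma
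\ref{lem:top}(3). Apply a power of the twist along $\beta$ to
$\alpha,\gamma,\gamma'$. Their intersection numbers with $x$ are unbounded, so we
can arrange that one of $\gamma,\gamma'$ has strictly larger valuation than the
other three terms on the right of \eqref{eq:skein}. Then \eqref{eq:skein}
determines $v_x(\beta)$ independently of $q$ and $h$. So \eqref{eq:int} holds for
$\beta$ as well.

If $K\neq K'$ are multicurves, the closed set where $i(\cdot,K)=i(\cdot,K')$ has
empty interior. Otherwise a high power of a pseudo-Anosov class would move a finite
determining set of curves into it, and the image is again a determining set. Hence
any finitely many multicurves have distinct valuations $v_x$ for some $x\in\ML$.
Since $v_x$ is trivial on the field of coefficients, they are independent.
\end{proof}

\subsection{Generation by traces}

\begin{prop}\label{prop:gen}
The even laminations generate $\hT^q_S(h)$ as a division algebra.
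\end{prop}

\begin{proof}
Take $\lambda$ without self-folded triangles. We first work in
$\mathcal T^q_\lambda$, without specializing $H$. Let $\mathcal U$ be the space of
Laurent polynomials $f$ such that $\psi_e^{-1}(f)$ is a Laurent polynomial for
every edge $e$. It contains the even laminations, by (T1). Write
$f=\sum_wf_w(X^e)X^w$, where $w$ runs over representatives of $\Z^\lambda/\Z e$.
The condition at $e$ says that
\begin{equation}\label{eq:div}
\prod_{k=1}^{\la w,e\ra}(1+q^{2k-1}X^e)\ \text{ divides }f_w
\qquad\text{whenever }\la w,e\ra>0.
\end{equation}
Let $\mathcal U_n\subset\mathcal U$ consist of the elements with exponents in the
box $[-n,n]^\lambda$.

\textbf{Step 1.} \emph{For $q^{1/4}=1$, the even laminations span $\mathcal U$.}
By \cite[Theorem 12.3]{FG} they span the regular functions on the moduli space of
framed $\mathrm{PGL}_2$-local systems. So it is enough to see that every
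$f\in\mathcal U$ is regular; compare \cite{Sh}.

The framed representations are cut out of
$\mathrm{PGL}_2^{m+1}\times(\mathbb P^1)^p$ by $p$ equations. Call an edge
degenerate if the framings at its two ends agree, and stratify by the set of
degenerate edges. Suppose that $n_1$ triangles have one degenerate side and $n_3$
have three. Each of the $(n_1+3n_3)/2$ degenerate edges has one extra gluing
parameter. The triangles of these two kinds have stabilizers of dimension $1$ and
$2$. So the dimension of the stratum is $3m+3-(n_1+n_3)/2$.

Thus the variety is a local complete intersection. Since $m>1$ and no triangle is
self-folded, a stratum of codimension one has a single degenerate edge. Its generic
point lies in the chart obtained by exchanging that edge. Therefore $f$ is regular
outside codimension two, and hence everywhere.

\textbf{Step 2.} \emph{The same holds over the field $\C(q^{1/4})$, with $q$ an
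indeterminate.} The highest and lowest exponents of $K\prod P_j^{n_j/2}$ are
$\pm\xi(K)+\sum n_j\xi(c_j)$. By the theory of normal coordinates, either one
determines the lamination. Now use lexicographic orders that begin with any given
edge. They show that a combination of laminations has its exponents in the box only
if each lamination involved does.

Hence at $q^{1/4}=1$ the even laminations in $\mathcal U_n$ form a basis of it. The
linear conditions \eqref{eq:div} depend polynomially on $q^{\pm1}$, so the
dimension of $\mathcal U_n$ is no larger for indeterminate $q$. The same
laminations therefore form a basis in that case too.

\textbf{Step 3.} Fix $u\in\Z^\lambda$. Counting laminations with all $n_j\geq0$
gives $\dim\mathcal U_n\geq\varepsilon n^{3m}$ for some $\varepsilon>0$. For
$f\in\mathcal U_n$, the requirement $fX^u\in\mathcal U$ adds at most
$|\la u,e\ra|$ linear conditions for each pair $(e,w)$ in \eqref{eq:div}. This
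makes $O(n^{3m-1})$ conditions in all. For large $n$ we obtain a relation
$fX^u=f'$ between nonzero combinations of even laminations.

Clear denominators, and write $f,f'$ as combinations of multicurves with
coefficients in $\C[q^{\pm1/4},P_j^{\pm1/2}]$. Cancel any common factor of the
coefficients that vanishes at the desired value of $q^{1/4}$, and specialize
$q^{1/4}$. Then cancel any common power of $H-h$, and set $H=h$. Some coefficient
survives. By Lemma \ref{lem:indep}, $f$ and $f'$ are not both zero in
$\hT^q_S(h)$. So both are nonzero, and $X^u=f^{-1}f'$.
\end{proof}

\begin{corollary}\label{cor:W}
There is a unique isomorphism $W:\hZ^q_S(h^{-1})\to\hZ^q_S(h)$ that preserves the
trace of every curve and inverts every $P_j^{1/2}$. It is equivariant and maps
$\hT^q_S(h^{-1})$ onto $\hT^q_S(h)$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:indep}, the span of the laminations in $\hZ^q_S(h)$ is free on
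the multicurves over $\C[P_j^{\pm1/2}]/(H-h)$. It is an algebra whose structure
constants are those of the skein algebra, and these are polynomials in the $c_j$.
So $W$ is an isomorphism between these graded algebras for $h^{-1}$ and $h$. They
are domains of polynomial growth, hence Ore domains. By Proposition \ref{prop:gen}
their fraction algebras are $\hZ^q_S(h^{\mp1})$, since every degree contains a
lamination.
\end{proof}

\section{Dehn twists}\label{sec:twist}

Fix an annular curve $\gamma$ and an adapted triangulation. Put $G=G_\gamma$ and
$$L=L_\gamma=\gamma\,G_\gamma .$$
Both $L$ and $G^2$ lie in $\hK=\hK^q_S(a,b)$. By (T1) and Lemma \ref{lem:hom}(2),
they depend only on the oriented curve. In particular, they are fixed by the twist
along it.

Exchanging $e_1$ has the same effect on the triangulation as one of the two Dehn
twists along $\gamma$. By Lemma \ref{lem:sides}, this twist acts as
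$T=\psi_{e_1}\circ J$, where
\begin{gather*}
J\mu_0=\nu_1,\qquad J\mu_1=\mu_1-\nu_0-\nu_1,\\
J\nu_0=\mu_1,\qquad J\nu_1=\nu_1-\mu_0-\mu_1,
\end{gather*}
and $J$ fixes $\theta$ and the sides of the other triangles. Thus $TX_2=X_1^{-1}$
and $TX_1=X_2+(q+q^{-1})X^{e_1+e_2}+X^{2e_1+e_2}$. For $z=X^{-\mu_1}$ we find
$$Tz=X^{\nu_0+\nu_1-\mu_1},\qquad
T^2z=X^{\nu_0+2\nu_1-\mu_0-\mu_1}+X^{2\nu_0+2\nu_1-\mu_1}.$$
Multiplying out with \eqref{eq:ann} gives three identities:
\begin{align}
q^2\,TX_1+q^{-2}\,T^{-1}X_1&=(\gamma^2-2)X_1-(q+q^{-1}),\label{eq:rec}\\
\gamma\,X^{(e_1-e_2)/2}&=qX_1+q^{-1}X_2^{-1}+1,\label{eq:half}\\
T^2z-L\,Tz+G^2z&=0.\label{eq:rec2}
\end{align}

Define integral linear forms on $\Lambda$ by $n(u)=2\la\xi,u\ra$ and
$r(u)=2\la u,\eta\ra$. They are congruent modulo $2$. Checking on
$\mu_0,\mu_1,\nu_0,\nu_1$, we obtain
\begin{equation}\label{eq:lin}
Ju+\la Ju,e_1\ra e_1=u+n(u)\xi+r(u)\eta .
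\end{equation}
For $\zeta\in\C^*$ let $\sigma_\zeta(X^u)=\zeta^{2\la u,\eta(\gamma)\ra}X^u$. By
Lemma \ref{lem:hom}, this formula defines the same automorphism of $\hK$ in every
triangulation. In particular, $\sigma_\zeta$ commutes with $T$.

\begin{lemma}\label{lem:X1}
The division algebra $\hT^q_S(h)$ is generated by $X_1$, $X_2$ and its
$T$-invariant elements.
\end{lemma}

\begin{proof}
Write $u\in\Z^\lambda$ as $u'+k_1e_1+k_2e_2$, with $u'$ orthogonal to $e_1,e_2$ and
$k_i\in\frac12\Z$. By \eqref{eq:lin}, $X^{u'}$ is $T$-invariant. The integer
$n(u)=2k_1-2k_2$ is even, because $r(u)=0$. If $k_1,k_2$ are integers we are done.
Otherwise $X^u$ is, up to a scalar, the product of the invariant element
$X^{u'}\gamma^{-1}\in\hT^q_S(h)$, the element \eqref{eq:half}, and a monomial in
$X_1,X_2$.
\end{proof}

For $f\ne0$ put $\ini f=\ini_n(\ini_rf)$. This is homogeneous for both forms. Its
two degrees will be called the \emph{degree} $(r,n)$ of $f$. The degree is a
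valuation for the lexicographic order.

\begin{lemma}\label{lem:twist}\
\begin{enumerate}
\item If $f$ has degree $(r,n)$, then so has $Tf$, and
$$\ini(Tf)=q^{(r^2-n^2)/2}\ell^nG^r\ini f .$$
\item Nonzero $T$-invariant elements of $\hK$ have degree $(0,0)$. They commute
with $L$ and are fixed by all $\sigma_\zeta$. The map $\ini$ is an injective ring
homomorphism on the invariant elements, and $\ini L=(\ell+\ell^{-1})G$.
\item If $f$ is invariant and $\ini f$ is a Laurent polynomial in $\ell$ and $G$,
then $\ini f$ is symmetric under $\ell\mapsto\ell^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $r(e_1)=0$ and $n(e_1)>0$, so
$\ini\psi_{e_1}(X^w)=X^{w+\la w,e_1\ra e_1}$. By \eqref{eq:lin},
$$\ini(TX^u)=X^{u+n(u)\xi+r(u)\eta}=q^{(r(u)^2-n(u)^2)/2}\ell^{n(u)}G^{r(u)}X^u.$$
The right side defines an automorphism of the quantum torus that preserves degrees.
The formula therefore passes to Laurent polynomials, and then to fractions.

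(2) The vectors $\xi,\eta$ are independent in $\Lambda\otimes\mathbb Q$. So (1)
forces an invariant element $f\neq0$ to have degree $(0,0)$. Consequently $\ini$ is
additive on invariant elements, and it is clearly multiplicative and injective. A
homogeneous element of degree $(0,0)$ commutes with $\ell$ and $G$, and it is fixed
by $\sigma_\zeta$. Injectivity now gives $fL=Lf$ and $\sigma_\zeta f=f$.

(3) A Laurent polynomial in $\ell,G$ that lies in $\hK$ can be written $A+B\ell G$,
where $A,B$ are polynomials in $\ini L$ and $G^{\pm2}$. If $\ini f$ is not
symmetric, then $B\neq0$. The initial forms of invariant elements make up a
division algebra, so some invariant $\phi$ has $\ini\phi=\ell^2$. By (2),
$\phi+\phi^{-1}=\gamma^2-2$. Also $\phi$ is homogeneous for $r$, so
$\ini_n\phi=\ell^2$.

Consider the plane of forms $x=\la w,\cdot\,\ra$ with
$w\in\mathbb Re_1+\mathbb Re_2$, and use the coordinates $x_i=x(e_i)$. By
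\eqref{eq:ann},
$$v_x(\phi+\phi^{-1})=\max(|x_1+x_2|,\ x_2-x_1).$$
This is positive off the closed ray through $n$. So $v_x(\phi)$ does not vanish off
that ray. The complement of the ray is connected, hence $v_x(\phi)$ has constant
sign there. But near $n$ we have $v_x(\phi)=v_x(\ell^2)=x_1+x_2$, which takes both
signs. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let $f\in\hT^q_S(h)$. If $f$ is fixed by the twists along all annular curves, or if
$f^2\in\Bbbk$, then $f\in\Bbbk$.
\end{lemma}

\begin{proof}
The classes $[c_j]$ generate a direct summand of $H_1(S;\Z)$. By Lemma
\ref{lem:hom}(1), the kernel in $\Lambda_T$ of a generic $x\in\ML$ is therefore
generated by the $2\xi(c_j)$. For such $x$, the equality $v_x(f)=0$ implies
$\ini_xf\in\Bbbk$.

If $f\neq0$ is fixed by the twists, then $v_\gamma(f)=0$ for all annular $\gamma$,
by Lemma \ref{lem:twist}(2). By density, $v_x(f)=0$ on all of $\ML$. For generic
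$x$ the element $f-\ini_xf$ is again fixed. If it were nonzero it would have
negative valuation, which we have just excluded.

If $f^2\in\Bbbk^*$, then $v_x(f)=0$ and $(\ini_xf)^2=f^2$. Since $\Bbbk$ is
central, $f=\pm\ini_xf$.
\end{proof}

\section{Classification of homomorphisms}

Let $\Theta:\hT^q_S(h)\to\hK^q_S(a,b)$ be an equivariant homomorphism, and put
$h_0=\kappa^m$. Since its source is a division algebra, $\Theta$ is injective. A
curve or lamination is denoted by the same letter in the source and in the target.

\subsection{Annular curves}

\begin{lemma}\label{lem:cheb}
For each annular curve $\gamma$ there is an integer $d=d(\gamma)\geq1$ such that
$\epsilon=q^{2-2d^2}$ equals $\pm1$ and
$$\Theta(C_2(\gamma))=\epsilon\,C_{2d}(\gamma).$$
Moreover, the image of $\Theta$ lies in $\hT^q_S(h_0)$.
\end{lemma}

\begin{proof}
The element $R=\Theta(\gamma^2-2)$ is $T$-invariant. By \eqref{eq:rec}, the equation
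\begin{equation}\label{eq:homog}
q^2\,Tw+q^{-2}\,T^{-1}w=Rw
\end{equation}
has the nonzero solution $w_0=\Theta(TX_1-X_1)$. Let $w$ be any nonzero solution,
of degree $(r,n)$. By Lemma \ref{lem:twist}(1),
$$\ini R=\omega+\omega^{-1},\qquad\omega=q^{2+(r^2-n^2)/2}\ell^nG^r .$$

Suppose $n=0$. Then $r$ is even, and $R$ is a Laurent polynomial in $G^2$ by Lemma
\ref{lem:twist}(2). Twist repeatedly along a separating curve that meets $\gamma$
essentially. This gives infinitely many curves $\gamma_j$ homologous to $\gamma$.
Each $G_{\gamma_j}^2$ is a scalar multiple of $G^2$, by Lemma \ref{lem:hom}(1).
Hence the $\Theta(\gamma_j^2)$ span a space of finite dimension, contrary to Lemma
\ref{lem:indep}.

So $n\neq0$. Lemma \ref{lem:twist}(3) now gives $r=0$ and $q^{2-n^2/2}=\pm1$. Then
$n=\pm2d$ is even, and $R=\epsilon C_{2d}(\gamma)$ by Lemma \ref{lem:twist}(2).

We have also shown that every nonzero solution $w$ of \eqref{eq:homog} has
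$v_r(w)=0$. The solution $\sigma_\zeta w_0-w_0$ would have $v_r<0$, so it vanishes.
It follows that $w=\sigma_\zeta\Theta(X_1)-\Theta(X_1)$ is $T$-invariant. By
\eqref{eq:rec} it also solves \eqref{eq:homog}. Hence $(R-q^2-q^{-2})w=0$, and
$w=0$.

Thus $\sigma_\zeta$ fixes $\Theta(X_1)$ and $\Theta(X_2)=T^{-1}\Theta(X_1)^{-1}$.
By Lemmas \ref{lem:X1} and \ref{lem:twist}(2), it fixes the whole image of
$\Theta$. This holds for every annular $\gamma$. By Lemma \ref{lem:hom}(1), the
common kernel of the corresponding forms $r$ is
$(\Lambda_T^\perp)^\perp=\Lambda_T$. The last assertion follows from the standard
fact in Section \ref{sec:val}.
\end{proof}

\begin{lemma}\label{lem:square}
We have $\Theta(\gamma^2)=\gamma^2$ for every annular curve $\gamma$.
\end{lemma}

\begin{proof}
We must show that $d=1$. Since $q^{4(d^2-1)}=1$, this is clear unless $q^2$ has
finite order $N$. In that case $q^{N^2}=\pm1$. By (T4), \eqref{eq:minus} and
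\eqref{eq:ann}, the commutative field $\hT^1_S(\pm h^N)$ embeds in $\hT^q_S(h)$ in
such a way that $C_2(\gamma)\mapsto C_{2N}(\gamma)$ for all annular $\gamma$. The
same holds for $h_0$. So $\Theta$ induces an embedding between the commutative
fields generated by these elements, and
\begin{equation}\label{eq:class}
C_2(\gamma)\mapsto\pm C_{2d(\gamma)}(\gamma).
\end{equation}
Extend this embedding to algebraic closures. For the rest of the proof, traces are
taken at $q^{1/4}=1$.

Let $\alpha$ be annular, and put $d=d(\alpha)$. Choose $\beta$ by Lemma
\ref{lem:top}(2), and let $\beta_j$ be its image under the $j$-th power of the
twist along $\alpha$. Applying \eqref{eq:skein} to $\alpha\beta$, $\alpha\gamma$
and $\alpha\gamma'$ gives
\begin{gather*}
\beta_{j+1}+\beta_{j-1}=(\alpha^2-2)\beta_j-B,\\
B=\alpha(d_1d_2+d_3d_4)+2(d_2d_3+d_1d_4).
\end{gather*}
At most one of the traces $d_i$ vanishes, since $c_j=0$ is possible only for $p=1$.
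So $B\neq0$, by Lemmas \ref{lem:top}(1) and \ref{lem:indep}. Write
$\alpha^2-2=y+y^{-1}$. Then
$$\beta_j=u_+y^j+u_0+u_-y^{-j},\qquad u_0=B/(\alpha^2-4)\neq0 .$$
The $\beta_j$ are distinct, so we may assume $u_+\neq0$.

There is a formula of the same kind in the source. By \eqref{eq:class}, its $y$ is
sent to $\pm y^{\pm d}$. By equivariance, all the $\beta_j$ have the same integer
$d'=d(\beta)$ and the same sign in \eqref{eq:class}. Hence there are $u'_\pm,u'_0$
such that
$$C_2(u'_+Y^{d}+u'_0+u'_-Y^{-d})=\pm C_{2d'}(u_+Y+u_0+u_-Y^{-1})$$
for $Y=y^j$ and all even $j$. As $y$ is not a root of unity, this is an identity of
Laurent polynomials in $Y$. On the right, both $Y^{2d'}$ and $Y^{2d'-1}$ have
nonzero coefficients. On the left, all exponents are multiples of $d$. Therefore
$d=1$.
\end{proof}

\subsection{Even laminations}

By Lemma \ref{lem:fixed}, $\Theta$ maps the field $\Bbbk$ of the source into that
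of the target. In the situation of (T3), put $\hat d_i=d_i$ if $d_i$ is essential,
and $\hat d_i=P_j^{1/2}$ if $d_i=c_j$. The laminations
$\Gamma_\alpha=\alpha\hat d_1\hat d_3$ and $\Gamma_\beta=\beta\hat d_2\hat d_3$ are
even. Multiplying \eqref{eq:skein} by $\hat d_1\hat d_2\hat d_3^{\,2}$ gives
\begin{equation}\label{eq:even}
\Gamma_\alpha\Gamma_\beta=A+A'+D+D'.
\end{equation}
Here the four terms come from $q\gamma$, $q^{-1}\gamma'$, $d_1d_2$ and $d_3d_4$
respectively. Each is the product of an element of $\Bbbk$ and an even lamination.

\begin{lemma}\label{lem:lam}
We have $\Theta(\Gamma)\in\Bbbk^*\Gamma$ for every even lamination $\Gamma$.
\end{lemma}

\begin{proof}
Suppose first that all components of the multicurve of $\Gamma$ are annular. The
element $\Theta(\Gamma)$ is fixed by the twist along each component $\gamma$. So it
commutes with $L_\gamma$. It also commutes with $G_\gamma$, because it lies in
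$\hT^q_S(h_0)$. Hence it commutes with $\Gamma$. By Lemma \ref{lem:square}, the
square of $\Theta(\Gamma)\Gamma^{-1}$ lies in $\Bbbk$, and Lemma \ref{lem:fixed}
applies.

An essential curve $\beta$ that is not annular is itself even, so it remains to
treat such a curve. Choose $Q$ as in Lemma \ref{lem:top}(3). By the first case,
$\Theta(\Gamma_\alpha)=s_1\Gamma_\alpha$ and $\Theta(A)=s_2A$ with
$s_1,s_2\in\Bbbk^*$. Equivariance under the twist along $\beta$ gives
$\Theta(A')=s_2A'$. By \eqref{eq:even},
$$\Gamma_\alpha\bigl(s_1\Theta(\Gamma_\beta)-s_2\Gamma_\beta\bigr)
=\Theta(D+D')-s_2(D+D').$$
The twist along $\beta$ fixes the right side and the factor in parentheses, but it
does not fix $\Gamma_\alpha$. So that factor is zero. Since $d_2d_3$ is even and
falls under the first case, $\Theta(\beta)\in\Bbbk^*\beta$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:A}
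Let $m\geq3$, let $q,a,b,h\in\C^*$, and put $\kappa=qa^4b^3$. The equivariant
homomorphisms $\hT^q_S(h)\to\hK^q_S(a,b)$ are $F$, if $h=\kappa^m$, and $F\circ W$,
if $h=\kappa^{-m}$. There are no others. In particular, there is none unless
$h=\kappa^{\pm m}$.
\end{theorem}

\begin{proof}
The two maps exist by Proposition \ref{prop:F} and Corollary \ref{cor:W}. Let
$\Theta$ be any equivariant homomorphism.

By Lemma \ref{lem:lam}, $\Theta$ multiplies the left side of \eqref{eq:even} by
some $s\in\Bbbk^*$. The four terms on the right involve four different multicurves,
by Lemma \ref{lem:top}(1). Lemmas \ref{lem:lam} and \ref{lem:indep} therefore give
$\Theta(A)=sA$ and $\Theta(D)=sD$. Dividing, we get
$$\Theta(\gamma^{-1}d_1d_2)=\gamma^{-1}d_1d_2 .$$
If $\gamma$ is not annular, we can take $d_1,d_2$ nonseparating by Lemma
\ref{lem:top}(3), and square this identity. Together with Lemma \ref{lem:square},
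this shows that $\Theta(\gamma^2)=\gamma^2$ for every essential curve. For a pair
of pants $Y$, let $\pi_Y$ be the product of its three boundary traces. By Lemma
\ref{lem:top}(4) we conclude that
\begin{equation}\label{eq:pants}
\Theta(\pi_Y)=\pi_Y\qquad\text{for every }Y.
\end{equation}

Multiply \eqref{eq:pants} over a pants decomposition of $S$ and cancel squares.
This gives
\begin{equation}\label{eq:per}
\Theta(c_1\cdots c_p)=c_1\cdots c_p .
\end{equation}
If $p=1$, it says that $h+h^{-1}=h_0+h_0^{-1}$, and so $h=h_0^{\pm1}$.

Let $p\geq2$. Since $m\geq3$, each $c_j$ bounds a pair of pants together with two
essential curves. Squaring \eqref{eq:pants} gives $\Theta(c_j^2)=c_j^2$. Hence
$\Theta(P_j)=P_j^{\epsilon_j}$ with $\epsilon_j=\pm1$. The product
$\prod P_j^{\epsilon_j}=h^2$ is a scalar, so all the $\epsilon_j$ have the same
value $\epsilon$. Now \eqref{eq:per} reads
$$h^{-1}\prod_j(1+P_j^\epsilon)=h_0^{-1}\prod_j(1+P_j),
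\qquad\text{where }\prod_jP_j=h_0^2 .$$
Thus $h=h_0^\epsilon$.

In either case, after composing with $W^{-1}$ if necessary, we may assume that
$h=h_0$ and that $\Theta$ is the identity on $\Bbbk$. We claim that $\Theta$ then
fixes every even lamination $\Gamma=K\prod P_j^{n_j/2}$. Removing squares, we may
assume that $K$ has no parallel components and that $n_j\in\{0,1\}$. If $p=1$ we
may take $n_1=0$, since $P_1^{1/2}$ is then a scalar. Because $\Gamma$ is even, $K$
and the $c_j$ with $n_j=1$ bound a compact subsurface. The product of the $\pi_Y$
over a pants decomposition of this subsurface equals $\Gamma$ times squares of
essential curves times $\prod(1+P_j^{-1})^{n_j}\in\Bbbk^*$. The claim follows from
\eqref{eq:pants}. By Proposition \ref{prop:gen}, $\Theta$ is the inclusion $F$.
\end{proof}

\begin{corollary}
For $m\geq3$, every equivariant homomorphism $\hT^q_S(h)\to\hT^q_S(h')$ is an
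isomorphism. It is the identity, with $h=h'$, or it is $W$, with $hh'=1$.
\end{corollary}

\noindent\textbf{Remark.} When $h=\kappa^m=\pm1$, the two maps of Theorem
\ref{thm:A} are different for $p\geq2$, and they coincide for $p=1$.

\medskip
\noindent\textbf{Remark.} The classification fails on each surface with $m\leq2$.
For the three-punctured sphere, equivariance is an empty condition and $\hT^q_S(h)$
is a rational function field in two variables, so every $h$ occurs. The
four-punctured sphere and the twice-punctured torus have hyperelliptic involutions
that permute the $P_j$ nontrivially and commute with all pure mapping classes.
Composing $F$ with one of them gives a second homomorphism for every $\kappa$. For
the once-punctured torus with $q^2=-1$, we have $(1+qX)(1+q^3X)=1+X^2$. Changing
the sign of all three generators then commutes with the coordinate changes, so
$h=-\kappa$ occurs.

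\section{Classification of generalized Kashaev algebras}

\subsection{Inverting $\kappa$}

We need known results on quivers. Each triangulation $\lambda$ has a quiver, and
diagonal exchanges are mutations \cite{FST}. The corresponding basis of
$\Z^\lambda$ consists of the edges, except that the inner edge of a self-folded
triangle is replaced by its sum with the enclosing loop.

For $p\geq2$ this quiver has a maximal green sequence \cite{Mi}. Let
$w_1,\dots,w_k\in\Z^\lambda$ be its $c$-vectors. For indeterminate $q$, the formal
series
$$\mathbb E_\lambda=E(X^{w_1})\cdots E(X^{w_k})$$
does not depend on the sequence \cite[Section 3.1]{Ke2}. If $\lambda'$ is obtained
by exchanging $e$, and the two lattices are identified by $M$, then
\begin{equation}\label{eq:DT}
E(X^e)^{-1}\,\mathbb E_\lambda=\mathbb E_{\lambda'}\,E(X^{-e})^{-1}.
\end{equation}
This is the mutation formula of Kontsevich and Soibelman \cite{KS}; see
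\cite[Section 4]{Ke1}. In the combinatorial form used here, it expresses the
mutation invariance of the quantum scattering diagram \cite{DM}, in which
$\mathbb E_\lambda$ is the product along a path from the positive to the negative
chamber.

\begin{prop}\label{prop:dual}
If $\kappa(a',b')=\kappa(a,b)^{-1}$, then $\hK^q_S(a',b')$ and $\hK^q_S(a,b)$ are
equivariantly isomorphic.
\end{prop}

\begin{proof}
By the choice of the sign of $c$ in Lemma \ref{lem:sides}, we may assume that the
two algebras have parameters $t^{-1}$ and $t$, with mutually inverse square roots.
The formula $\iota(X^u)=X^{-u}$ defines an isomorphism
$\mathcal K_\lambda[t^{-1}]\to\mathcal K_\lambda[t]$.

\textbf{Case 1.} Let $p\geq2$. We extend the Donaldson-Thomas transformation to the
Kashaev algebra, arguing as in \cite[Theorem 1.10]{GS}. Put
$\Ad\mathbb E_\lambda=\psi_{w_1}\circ\dots\circ\psi_{w_k}$. By \eqref{eq:DT},
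$$\psi_e^{-1}\circ\Ad\mathbb E_\lambda=\Ad\mathbb E_{\lambda'}\circ\psi_{-e}^{-1}.$$
This holds first with $q$ and $X^\theta$ indeterminate, since both sides take a
monomial to fractions with the same series expansion. It survives specialization,
as does the independence of the green sequence. Indeed, a factor $1+q^jX^w$ remains
nonzero unless $w\in\Z\theta$, and in that case $\psi_w$ is trivial. Therefore
$$\psi_e\circ(\Ad\mathbb E_{\lambda'}\circ\iota)
=\Ad\mathbb E_\lambda\circ\psi_{-e}\circ\iota
=(\Ad\mathbb E_\lambda\circ\iota)\circ\psi_e .$$
So the isomorphisms $\Ad\mathbb E_\lambda\circ\iota$ commute with the coordinate
changes. They depend only on the combinatorics of $\lambda$, and hence they define
an equivariant isomorphism.

\textbf{Case 2.} Let $p=1$. The intersection form on $H_1(S;\Z)$ is then
unimodular. By Lemma \ref{lem:hom}(1), $\Lambda_T\cap\Lambda_T^\perp=0$, and the
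vectors $\xi(\gamma)+\eta(\gamma)$ generate
$\Lambda/\Lambda_T=\operatorname{Hom}(\Lambda_T^\perp,\Z)$. The second statement
shows that the Kashaev algebra is generated by $\hT^q_S(\kappa^m)$ and the elements
$L_\gamma=\gamma G_\gamma$.

Let $\mathcal G[t]$ be the span of the $X^u$ with $u\in\frac12\Lambda^+$ orthogonal
to all edges. The first statement shows that $\hZ^q_S(\kappa^m)$ and
$\mathcal G[t]$ generate their tensor product. The isomorphism
$$W\otimes\iota:\hZ^q_S(\kappa^{-m})\otimes\mathcal G[t^{-1}]\longrightarrow
\hZ^q_S(\kappa^m)\otimes\mathcal G[t]$$
extends to fractions. It restricts to $W$ on $\hT^q_S(\kappa^{-m})$, and it sends
$L_\gamma$ to the element $L$ of the oppositely oriented curve. It therefore
identifies the two Kashaev algebras, and it is equivariant on generators.
\end{proof}

\subsection{Recovering $\kappa$}

\begin{theorem}\label{thm:B}
Let $m\geq3$ and $q,a,b,a',b'\in\C^*$. The algebras $\hK^q_S(a',b')$ and
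$\hK^q_S(a,b)$ are equivariantly isomorphic if and only if
$$q\,a'^4b'^3=(q\,a^4b^3)^{\pm1}.$$
\end{theorem}

\begin{proof}
Write $\kappa'=\kappa(a',b')$. The condition is sufficient by Lemma \ref{lem:sides}
and Proposition \ref{prop:dual}. Conversely, let
$\Xi:\hK^q_S(a',b')\to\hK^q_S(a,b)$ be an equivariant isomorphism. By Theorem
\ref{thm:A}, it restricts to the identity or to $W$ on $\hT^q_S(\kappa'^m)$. In
particular, it preserves all $\gamma^2$ and all $\pi_Y$.

Let $\gamma$ be annular, and use the notation of Section \ref{sec:twist}. Since
$G^2=L^2\gamma^{-2}$, we have $\Xi(G^2)=\Xi(L)^2\gamma^{-2}$. Let $(r,n)$ be the
degree of $\Xi(z)$. Put $\omega=q^{(r^2-n^2)/2}\ell^nG^r$ and $I=\ini\Xi(L)$. Apply
$\Xi$ to \eqref{eq:rec2} and take initial forms:
$$\omega^2-I\omega+I^2(\ell+\ell^{-1})^{-2}=0 .$$
All these elements commute, so $I=\omega(1+\ell^{\mp2})$. Lemma \ref{lem:twist}(3)
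forces $n=\pm1$. Then $r$ is odd, and Lemma \ref{lem:twist}(2) gives
$$\Xi(L)=q^{(r^2-1)/2}\gamma G^r,\qquad\Xi(G^2)=q^{r^2-1}G^{2r}.$$
The same applies to $\Xi^{-1}$, so $r=\pm1$. Thus
\begin{equation}\label{eq:L}
\Xi(\gamma G_\gamma)=\gamma G_\gamma^{\,r},\qquad\Xi(G_\gamma^2)=G_\gamma^{2r},
\qquad r=r_\gamma=\pm1 ,
\end{equation}
for either orientation of $\gamma$. These formulas also hold for peripheral curves,
since then $G_\gamma^2=P_j^{\pm1}$ and $\gamma G_\gamma=1+G_\gamma^2$.

Because $m\geq3$, we have $p\geq3$ or $g\geq2$. Choose a pair of pants $Y$ with two
peripheral boundary curves in the first case, and with three nonseparating boundary
curves in the second. Its boundary curves $d_1,d_2,d_3$ have pairwise independent
homology classes, and $\pi_Y\neq0$. By Lemma \ref{lem:hom}, we can orient them so
that $G_{d_1}G_{d_2}G_{d_3}$ equals $\kappa'$ in the source and $\kappa$ in the
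target.

Apply $\Xi$ to the square of this relation. It shows that $\sum r_{d_i}[d_i]=0$, so
the three signs have a common value $r$. Finally apply $\Xi$ to
$\prod_id_iG_{d_i}=\kappa'\pi_Y$. By \eqref{eq:L} we obtain
$\kappa^r\pi_Y=\kappa'\pi_Y$. Hence $\kappa'=\kappa^{\pm1}$.
\end{proof}

\end{document}
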